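\documentclass{article}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Evolutionary Game Theory at the Boundary:\\ Asymptotic Recurrence in Zero-Sum Games without Interior Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recurrence theorems for learning in zero-sum games assume an equilibrium that uses every action. Without one, some actions die out and no interior trajectory is recurrent. Known results identify the face of the strategy space that play approaches, but not the motion that survives there. We study replicator dynamics in rescaled zero-sum polymatrix games and prove that almost every trajectory \emph{converges, in phase, to a single recurrent orbit} on that face, however chaotic the limiting dynamics may be. The convergence is exponential, and its \emph{exact rate} is the smallest equilibrium payoff gap of a dying action. The theorem holds whenever the payoff-gap vectors of the Nash equilibria are collinear. This covers every game with an interior equilibrium, where it reduces to Poincar\'e recurrence, and every game with a unique equilibrium, hence \emph{almost every game on every network}. It also determines the limit set of a typical trajectory and shows that all its time averages converge. For the remaining degenerate games we prove convergence on a set of positive measure, and for almost every Lyapunov regular trajectory with exponential extinction.
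\end{abstract}

\section{Introduction}

Where learning leads in a competitive environment is a basic question of evolutionary game theory, online learning and multi-agent systems. In zero-sum settings the established answer is that play cycles. Formally, replicator dynamics are \emph{Poincar\'e recurrent}: almost every trajectory comes back arbitrarily close to its starting point at arbitrarily late times. \citet{skoulakis} carried this picture over to populations that coevolve with their environments. They rewrote such systems as static polymatrix games with self-loops. Their main result, Theorem~4.1, establishes Poincar\'e recurrence in every rescaled zero-sum polymatrix game \emph{that has an interior Nash equilibrium}.

This hypothesis is restrictive. One strictly dominated action violates it, and if the strategy space has odd dimension, then almost every game violates it (Proposition~\ref{p:generic}). When it fails, trajectories approach the face $F$ spanned by the actions used in equilibrium, and the flow on $F$ is again recurrent. One would like to conclude that play eventually cycles, but this does not follow. Recurrence on $F$ holds only outside a null set, and $F$ is itself null. An interior trajectory solves the equations of $F$ only up to an error. That error decays, but zero-sum dynamics can be chaotic \citep{sato}, and nothing makes it decay faster than chaos amplifies it. A priori, the trajectory could wander from orbit to orbit forever, or be steered toward the exceptional ones.

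Does almost every trajectory nevertheless converge to a recurrent orbit? We show that in almost every game it does.

\subsubsection*{Contributions}
At an equilibrium, each action falls short of its player's payoff by a nonnegative \emph{gap}. We call the dimension spanned by the gap vectors of all equilibria the \emph{gap rank} of the game. It is zero exactly when there is an interior equilibrium, and it is at most one whenever the equilibrium is unique.

Our main result, Theorem~\ref{t:main}, covers all games of gap rank at most one. For almost every trajectory $x(t)$ there is a recurrent trajectory $\hat x(t)$ in $F$ with $|x(t)-\hat x(t)|\to0$. In gap rank zero, $\hat x=x$ and we recover the theorem of \citet{skoulakis}. In gap rank one, we determine the exact exponential rate of convergence. The point $\hat x(0)$ can be taken outside any prescribed null subset of $F$, so almost sure asymptotic properties of the flow on $F$ pass to the interior. In particular, the \emph{limit set} of a typical trajectory is the closure of one recurrent orbit, and \emph{all its time averages converge} (Theorem~\ref{t:avg}).

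We fall short of removing every hypothesis. Games of gap rank at least two form a null set, and for them we prove only the partial results of Theorem~\ref{t:all}.

\subsubsection*{Related Work and Technical Novelty}
Recurrence is known for network zero-sum games \citep{ps}, regularized learning \citep{mpp}, games with self-loops \citep{bp}, time-evolving games \citep{mai,skoulakis} and harmonic games \citep{legacci}. All these settings have an interior equilibrium. Without one, convergence to the face $F$ goes back to \citet{akin}; see also \citet{ps}, \citet{mpp} and \citet{bp}. \citet{mpp} describe the subsequent motion informally as cycling in the face. What they prove is convergence to the face in two-player games, and they leave the polymatrix case open. For a single population, \citet{knebel} use Tucker's theorem to identify the surviving actions and, generically, the extinction rates. \citet{bs} determine the attractor in one- and two-population games and point out that $F$ is typically not asymptotically stable. Lemmas~\ref{l:structure} and~\ref{l:conserve} adapt arguments from this literature. To our knowledge, convergence to a recurrent orbit of $F$ has not been proved before.

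The classical route to convergence in phase requires the attraction toward $F$ to dominate the dynamics inside $F$ \citep{fenichel}, which need not happen here. We use two other ingredients. The first is a shadowing lemma that keeps track of volume. It plays the role of absolute continuity of stable manifolds \citep{pesin,pughshub}, but we prove it directly, by applying the homotopy method of \citet{moser} to a least-squares correction of orbits (cf.~\citealt{wang}). The second is a flux argument that passes from most points near $F$ to almost all points of the strategy space. It is in the spirit of classical scattering theory \citep{hunziker} and uses an observation of \citet{kesten} on ergodic sums.

\section{Preliminaries and Definitions}

In this section we fix notation and state the ergodic theorems that we use.

\subsubsection*{Polymatrix Games}
The players $V=\{1,\dots,N\}$ are the vertices of a graph, which may have self-loops. Player $i$ has actions $\{1,\dots,n_i\}$ and a simplex $\X_i$ of mixed strategies, and $\X=\prod_i\X_i$. Each ordered pair $(i,j)$ carries a matrix $A^{ij}\in\R^{n_i\times n_j}$, which is zero unless $i$ and $j$ are adjacent. The payoff of an action, the payoff of a player, and the \emph{gap} of an action are
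\[
u_{i\alpha}(x)=\sum_j(A^{ij}x_j)_\alpha,\qquad u_i(x)=\sum_\alpha x_{i\alpha}u_{i\alpha}(x),\qquad \gamma_{i\alpha}(x)=u_i(x)-u_{i\alpha}(x).
\]
The game is \emph{rescaled zero-sum} if there are weights $\eta_i>0$ with $\sum_i\eta_iu_i(x)=0$ for all $x\in\X$. \citet{skoulakis} also ask for antisymmetric self-loops, which we do not need. \emph{All games below are rescaled zero-sum.}

As usual for populations \citep{bp}, $x$ is a \emph{Nash equilibrium} if $\gamma(x)\ge0$. It is \emph{strictly complementary} if moreover $x_{i\alpha}+\gamma_{i\alpha}(x)>0$ for all $(i,\alpha)$. An action is \emph{essential} if some equilibrium gives it positive probability. Let $\I$ be the set of inessential pairs $(i,\beta)$, let $F=\{x\in\X:x_{i\beta}=0\text{ on }\I\}$, and let $F^\circ$ be the relative interior of $F$. The \emph{gap rank} is
\[
r=\dim\operatorname{span}\{\gamma(x):x\text{ is a Nash equilibrium}\}.
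\]

\subsubsection*{Replicator Dynamics}
We write $\phi^t$ for the flow on $\X$ of
\begin{equation}\label{e:rep}
\dot x_{i\alpha}=x_{i\alpha}\big(u_{i\alpha}(x)-u_i(x)\big).
\end{equation}
It leaves every face invariant. The limit set $\omega(x)$ consists of the limit points of $\phi^t(x)$ as $t\to\infty$, and $x$ is \emph{recurrent} if $x\in\omega(x)$. Null sets in $\X$ and in $F$ refer to Lebesgue measure of the respective dimension.

\subsubsection*{Review of Ergodic Theory}
A point is \emph{generic} for a probability measure $\mu$ if the time average of every continuous function along its forward orbit converges to the $\mu$-integral of that function.

\begin{theorem}[Poincar\'e, Birkhoff; see \citealt{walters}]\label{t:birkhoff}
Let a continuous flow on a compact metric space preserve a finite Borel measure. Almost every point is recurrent and is generic for some ergodic invariant probability measure. Almost every point of a measurable set returns to that set with positive asymptotic frequency under the time-one map.
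\end{theorem}

A bounded sequence $(M_k)_{k\ge0}$ of $m\times m$ matrices of determinant one is \emph{(Lyapunov) regular} if, for each $j$, the $j$th singular value of $M_{k-1}\cdots M_0$ is $e^{\lambda_jk+o(k)}$ for some $\lambda_j$. These \emph{exponents} sum to zero.

\begin{theorem}[\citealt{oseledets}; \citealt{ruelle}, \S1]\label{t:met}
(a) If $(M_k)$ is regular, then $\xi_{k+1}=M_k\xi_k$ has a basis of solutions $v^1,\dots,v^m$ with $|v^j_k|=e^{\lambda_jk+o(k)}$. (b) If a map $S$ preserves a finite measure and $M$ is a bounded measurable function with values in the matrices of determinant one, then $(M(S^kp))_{k\geq0}$ is regular for almost every $p$.
\end{theorem}

\section{Studying Extinction via a Limiting System}\label{s:limit}

We now express replicator dynamics near $F$ as a small perturbation of a simpler volume-preserving system. The proofs are in Appendix~\ref{a:limit}.

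\subsubsection*{Equilibrium Structure}
Define the bilinear form $\Pi(x,x')=\sum_{i,j}\eta_i\,x_i^\top A^{ij}x'_j$.

\begin{lemma}\label{l:structure}
The form $\Pi$ is skew-symmetric on the linear span of $\X$, and
\begin{equation}\label{e:gap}
\sum_{i,\alpha}\eta_i\,x_{i\alpha}\gamma_{i\alpha}(x')=-\Pi(x,x')\qquad(x,x'\in\X).
\end{equation}
A strictly complementary equilibrium exists, and the support of any such equilibrium is the set of essential actions. Essential actions have zero gap at every equilibrium.
\end{lemma}

Fix a strictly complementary equilibrium $x^*$, and let $\gamma^*\in\R^\I$ be its vector of positive gaps. By the lemma, $r=0$ if and only if $\I=\emptyset$, that is, if and only if there is an interior equilibrium. Also $r\le1$ if the equilibrium is unique or if only one action is inessential.

\begin{proposition}\label{p:generic}
Fix the action sets, the weights $\eta$, and a graph in which every vertex meets an edge. In the vector space of rescaled zero-sum games with these data, almost every game has a unique equilibrium. If $\dim\X$ is odd, almost every game has no interior equilibrium. The same holds if self-loops are required to be antisymmetric.
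\end{proposition}

\subsubsection*{The Limiting System}
Relabel so that action $1$ is essential for every player, and put $z_{i\alpha}=\ln(x_{i\alpha}/x_{i1})$ for $\alpha\ge2$. Write $z=(p,q)\in\R^d\times\R^\I=\R^m$, where $p$ collects the essential coordinates. Let $Q$ be the inverse diffeomorphism from $\R^m$ onto the interior of $\X$, and let $Q_F:\R^d\to F^\circ$ be its analogue on the face. Define the linear map $B=(B_p,B_q)$ by $(Bx)_{i\alpha}=u_{i\alpha}(x)-u_{i1}(x)$. We compare three systems:
\[
\underbrace{\dot z=BQ(z)}_{\text{replicator dynamics}},\qquad\quad
\underbrace{\dot p=B_pQ_F(p)}_{\text{dynamics on }F^\circ},\qquad\quad
\underbrace{\dot z=BQ_F(p)}_{\text{limiting system}}.
\]
Their time-one maps are $T$, $T_F$ and $T_0$, respectively. In the limiting system, inessential actions accumulate payoff but do not affect anyone. Thus $T_0$ acts on $p$ by $T_F$ and translates $q$ by a vector depending only on $p$.

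\begin{lemma}\label{l:conserve}
All three flows preserve Lebesgue measure. The function $\Phi(x)=-\sum_{(i,\alpha)\notin\I}\eta_ix^*_{i\alpha}\ln x_{i\alpha}$ satisfies
\begin{equation}\label{e:phi}
\dot\Phi=-\sum_{(i,\beta)\in\I}\eta_i\gamma^*_{i\beta}x_{i\beta}
\end{equation}
under \eqref{e:rep}. Its sublevel sets in $F^\circ$ are compact, convex and invariant. Along the forward replicator trajectories from a compact subset of $\R^m$, the essential probabilities are uniformly bounded away from zero, $p$ and $\int_0^\infty\sum_\I x_{i\beta}\,dt$ are uniformly bounded, and each coordinate of $q$ tends to $-\infty$.
\end{lemma}

If $\I\ne\emptyset$, then \eqref{e:phi} shows that no interior point is recurrent. Convergence to a recurrent orbit is therefore the most one can ask for. Below, $\max q$ is the largest coordinate of $q$.

\begin{lemma}\label{l:perturb}
Let $\I\neq\emptyset$. The maps $T$ and $T_0$ move points by a bounded distance and have bounded first and second derivatives. Uniformly in $z=(p,q)$,
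\[
|Q(z)-Q_F(p)|+|T(z)-T_0(z)|+\|DT(z)-DT_0(z)\|=O(e^{\max q}).
\]
\end{lemma}

\subsubsection*{One Direction of Escape}
The gap rank enters only through the next lemma. It confines trajectories to a tube with bounded cross-section.

\begin{lemma}\label{l:tube}
Let $r=1$. There are a matrix $L$, a linear functional $\rho$, and linear coordinates $(p,w,\tau)$ on $\R^m$, with $q=Lp+w-\tau\gamma^*$, such that:
\begin{enumerate}
\item[(a)] in the limiting system, $\dot w=0$ and $\dot\tau=\rho(Q_F(p))$;
\item[(b)] if $x\in F$ and $B_px=0$, then $\gamma(x)|_\I=\rho(x)\gamma^*$;
\item[(c)] along the forward replicator trajectories from a compact set, $w$ is uniformly bounded and $\tau\to+\infty$.
\end{enumerate}
\end{lemma}

\section{Asymptotic Poincar\'e Recurrence}\label{s:main}

In this section we show that typical trajectories converge to recurrent orbits. Call $\hat x\in F^\circ$ a \emph{recurrent phase} of $x\in\X$ if:
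\begin{enumerate}
\item[(R1)] $\hat x$ is recurrent;
\item[(R2)] $\bar x=\lim_{t\to\infty}\frac1t\int_0^t\phi^s(\hat x)\,ds$ exists and is a strictly complementary Nash equilibrium;
\item[(R3)] $\hat x=x$ if $\I=\emptyset$, and otherwise
\[
\lim_{t\to\infty}\frac1t\ln\big|\phi^t(x)-\phi^t(\hat x)\big|=-\min_{(i,\beta)\in\I}\gamma_{i\beta}(\bar x)<0.
\]
\end{enumerate}

\begin{theorem}\label{t:main}
Consider an $N$-player rescaled zero-sum polymatrix game of gap rank at most one, and let $\Omega\subseteq F$ be any set of full measure in $F$. Under replicator dynamics, almost every $x\in\X$ has a recurrent phase in $\Omega$.
\end{theorem}

No orbit of $F$ is approached faster than in (R3), because some inessential probability decays at exactly that rate; see \eqref{e:extinct}. Since the time-evolving systems of \citet[Theorem~3.1]{skoulakis} are replicator dynamics in polymatrix games, we obtain the following.

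\begin{corollary}
Suppose that a system of coevolving populations and environments reduces to a rescaled zero-sum polymatrix game with a unique equilibrium, interior or not. Then almost every trajectory is recurrent or converges exponentially to a recurrent orbit.
\end{corollary}

The next theorem has no condition on the gap rank. Call the trajectory of $x=Q(z)$ \emph{regular} if $(DT(T^kz))_{k\geq0}$ is regular. This holds, for instance, if $\|DT^k(z)\|$ grows subexponentially. The trajectory has \emph{exponential extinction} if $\limsup_{t\to\infty}\frac1t\ln x_{i\beta}(t)<0$ for all $(i,\beta)\in\I$.

\begin{theorem}\label{t:all}
Consider any rescaled zero-sum polymatrix game without an interior equilibrium, and let $\Omega\subseteq F$ have full measure.
\begin{enumerate}
\item[(i)] A positive-measure set of points of $\X$ have a recurrent phase in $\Omega$.
\item[(ii)] Almost every point whose trajectory is regular and has exponential extinction has a recurrent phase in $\Omega$.
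\end{enumerate}
\end{theorem}

\subsubsection*{Overview of Proof Methods}
We start from typical orbits of the limiting system and deform them into replicator orbits. Near $F$ this deformation loses almost no volume, so the points that it misses have vanishing density there. On the other hand, an invariant set of positive measure must carry a fixed volume through every cross-section of the tube of Lemma~\ref{l:tube}. Together these facts force the missed set to be null. The deferred proofs are in Appendix~\ref{a:main}.

Apply Theorems~\ref{t:birkhoff} and~\ref{t:met} on the sublevel sets of $\Phi$ in $F^\circ$, noting that $DT_0$ depends only on $p$. For almost every $p\in\R^d$, the point $Q_F(p)$ lies in $\Omega$, is recurrent and has a time average $\bar x(p)$, and the sequence $(DT_0(T_0^k(p,q)))_{k\geq0}$ is regular. Choose a Borel set $\Omega_0$ of full measure on which all this holds, with $T_F\Omega_0=\Omega_0$.

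For $p\in\Omega_0$ we have $\bar x(p)\in F^\circ$ and $\frac1kT_0^k(p,q)\to B\bar x(p)$. The $p$-component of the orbit is bounded, so $B_p\bar x(p)=0$, and hence
\begin{equation}\label{e:drift}
\tfrac1kT_0^k(p,q)\longrightarrow\big(0,\,-\gamma(\bar x(p))|_\I\big).
\end{equation}
When $\I\neq\emptyset$, put
\[
c(p)=\min_{(i,\beta)\in\I}\gamma_{i\beta}(\bar x(p)),\qquad \Omega_+=\{p\in\Omega_0:c(p)>0\}.
\]
For $p\in\Omega_+$, the average $\bar x(p)$ is a strictly complementary equilibrium. Our goal is to show that the \emph{good set}
\[
\G=\big\{z:\ |T^kz-T_0^k\hat z|\le e^{-c(\hat p)k+o(k)}\text{ for some }\hat z=(\hat p,\hat q)\text{ with }\hat p\in\Omega_+\big\}
\]
has full measure. It is the projection of a Borel set, hence Lebesgue measurable. It satisfies $T\G=\G$, as one sees by replacing $\hat z$ with $T_0^{\pm1}\hat z$.

\subsubsection*{Correcting Errors along Regular Orbits}
For a finite or infinite sequence $\xi=(\xi_0,\xi_1,\dots)$, let $\|\xi\|_a=(\sum_ke^{2ak}|\xi_k|^2)^{1/2}$. Call $(M_k)$ \emph{$(a,b,C)$-solvable} if, for every $n$ and every $\zeta=(\zeta_0,\dots,\zeta_{n-1})$, the equations
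\begin{equation}\label{e:lin}
\xi_{k+1}=M_k\xi_k+\zeta_k\qquad(0\le k<n)
\end{equation}
have a solution with $\|\xi\|_a\le C\|\zeta\|_b$. This is a closed condition on $(M_k)$, since for each $n$ the solution of least norm depends continuously on the matrices. The following lemma is a form of the classical Lyapunov--Perron method.

\begin{lemma}\label{l:linear}
Let $(M_k)$ be regular.
\begin{enumerate}
\item[(a)] If $0<a<b$, then $(M_k)$ is $(a,b,C)$-solvable for some $C$. The same bound holds for $n=\infty$.
\item[(b)] Let $c/2<a<c$, and suppose that no exponent lies in $(-c,-a]$. If $\xi_k=O(e^{-ak})$ and $|\xi_{k+1}-M_k\xi_k|\le O(|\xi_k|^2)+e^{-ck+o(k)}$, then $|\xi_k|\le e^{-ck+o(k)}$.
\end{enumerate}
\end{lemma}

\subsubsection*{Shadowing without Loss of Volume}
The next lemma is the main technical step. It does not involve games, and it needs neither hyperbolicity nor an upper bound on the exponents. For a sequence of maps $(f_k)$, write $f^{[k]}=f_{k-1}\circ\dots\circ f_0$.

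\begin{lemma}\label{l:transport}
Let $0<a<b<\min\{2a,c\}$ and $C,\Lambda>0$. There are $\eps_0,C_1>0$, depending only on these numbers and on $m$, with the following property. Let $f_k,g_k:\R^m\to\R^m$ be $C^2$ maps with second derivatives bounded by $\Lambda$, let $K$ be compact, and let $\eps\le\eps_0$. Suppose that for each $z\in K$, with $z_k=f^{[k]}(z)$:
\begin{enumerate}
\item[(1)] the sequence $(Df_k(z_k))$ is $(a,b,C)$-solvable;
\item[(2)] $|g_k-f_k|+\|Dg_k-Df_k\|\le\eps e^{-ck}$ on the closed unit ball around $z_k$, for all $k$.
\end{enumerate}
Then the compact set
\[
K'=\big\{y:\ \text{for some }z\in K,\ \ |g^{[k]}(y)-f^{[k]}(z)|\le C_1\eps e^{-ak}\text{ for all }k\ge0\big\}
\]
satisfies $\vol K'\ge(1-C_1\eps)\vol K$.
\end{lemma}

To prove it, we turn the perturbation on gradually and move each orbit segment with the least velocity that keeps it an orbit. The divergence of this velocity field is $O(\eps)$, uniformly in the length of the segment. Applied to $T_0$ and $T$, the lemma shows that $\G$ has density tending to one as the inessential actions become rare.

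\begin{lemma}\label{l:density}
Let $\I\neq\emptyset$, let $P\subseteq\Omega_+$ be a bounded Borel set, and let $W\subset\R^\I$ be compact. Then
\[
\vol\big((P\times(\theta+W))\setminus\G\big)\to0\qquad\text{as }\max\theta\to-\infty .
\]
\end{lemma}

\subsubsection*{Conservation of Flux}
Lemma~\ref{l:density} says nothing about points far from $F$, nor about $p\notin\Omega_+$, where extinction might be slow. Volume preservation handles both.

\begin{lemma}\label{l:flux}
If $r=1$, then $\G$ has full measure in $\R^m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $r=0$, then $F=\X$, and each point of $Q_F(\Omega_0)$ is its own recurrent phase. Now let $\I\ne\emptyset$. By Lemma~\ref{l:flux}, it suffices to show that if $z\in\G$, with $\hat z$ as in the definition of $\G$, then $\hat x=Q_F(\hat p)$ is a recurrent phase of $x=Q(z)$. This step does not use $r=1$.

We have $\hat x\in\Omega$, and (R1) and (R2) hold with $\bar x=\bar x(\hat p)$, because $\hat p\in\Omega_+$. The sequence $\frac1kT^kz$ has the same limit \eqref{e:drift} as $\frac1kT_0^k\hat z$. Since $\ln x_{i\beta}(t)=q_{i\beta}(t)+O(1)$ by Lemma~\ref{l:conserve}, and $\dot q$ is bounded,
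\begin{equation}\label{e:extinct}
\lim_{t\to\infty}\tfrac1t\ln x_{i\beta}(t)=-\gamma_{i\beta}(\bar x)\qquad\text{for all }(i,\beta)\in\I.
\end{equation}
As $\phi^t(\hat x)$ vanishes on $\I$, this gives the lower bound in (R3). For the upper bound, write $T^kz=(p_k,q_k)$. By Lemma~\ref{l:perturb} and the Lipschitz continuity of $Q_F$,
\[
|\phi^k(x)-\phi^k(\hat x)|=O(e^{\max q_k})+O(|p_k-T_F^k\hat p|)\le e^{-c(\hat p)k+o(k)}.
\]
The maps $\phi^s$ with $0\le s\le1$ are uniformly Lipschitz, so the bound extends to real times.
\end{proof}

\section{Limit Sets \& Time-Average Behavior}

We now use the freedom to choose $\Omega$. Theorem~5.1 of \citet{skoulakis} gives convergence of the average strategy and utility, for every interior trajectory, when the equilibrium is unique and interior. For almost every trajectory we obtain this with non-unique and boundary equilibria, and for all continuous observables.

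\begin{theorem}\label{t:avg}
In a rescaled zero-sum polymatrix game of gap rank at most one, almost every trajectory $x(t)=\phi^t(x)$ has the following properties.
\begin{enumerate}
\item[(i)] The limit set $\omega(x)$ is the closure of one recurrent orbit in $F^\circ$, and the distance from $x(t)$ to $\omega(x)$ is zero or decays exponentially.
\item[(ii)] The point $x$ is generic for an ergodic invariant probability measure on $\omega(x)$.
\item[(iii)] There is a strictly complementary equilibrium $\bar x$ such that $\frac1t\int_0^tx(s)\,ds\to\bar x$ and $\frac1t\int_0^tu_i(x(s))\,ds\to u_i(\bar x)$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of points of $F^\circ$ that are generic for an ergodic measure. It has full measure by Theorem~\ref{t:birkhoff} and Lemma~\ref{l:conserve}. Let $\hat x\in\Omega$ be a recurrent phase of $x$. By (R3), $x$ and $\hat x$ have the same limit set and the same time averages. By (R1), $\omega(\hat x)$ is the closure of the orbit of $\hat x$. This proves (i), (ii) and the first limit in (iii). Finally, $\ln x_{i1}(t)$ is bounded and has derivative $u_{i1}-u_i$. Hence $u_i$ has the same time average as the linear function $u_{i1}$, namely $u_{i1}(\bar x)=u_i(\bar x)$.
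\end{proof}

\section{Discussion}

In almost every rescaled zero-sum polymatrix game, play cycles whether or not there is an interior equilibrium. The inessential actions die out at rates given by their equilibrium gaps, and the others lock onto a recurrent orbit.

We conjecture that Theorem~\ref{t:main} holds for every gap rank, but we have not proved this. When $r\ge2$, the coordinate $w$ need not stay bounded. An invariant set could then carry a fixed flux through ever larger cross-sections while its density tends to zero, and Lemma~\ref{l:density} gives no rate that would exclude this. Such games are exceptional, but they arise in structured models, for example when an environment is indifferent among several extinct species. By Theorem~\ref{t:all}, a counterexample would need a positive-measure set of trajectories that are irregular or lack exponential extinction.

\appendix
\section{Proofs}

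Appendix~\ref{a:limit} proves the results of Section~\ref{s:limit}. Appendix~\ref{a:main} proves the lemmas of Section~\ref{s:main} and then Theorem~\ref{t:all}.

\subsection{Proofs for the Limiting System from Section~\ref{s:limit}}\label{a:limit}

\subsubsection{Proof of Lemma~\ref{l:structure}}
The zero-sum condition says that $\Pi(x,x)=0$ on $\X$. Applying it to $x$, $x'$ and $(x+x')/2$ gives $\Pi(x,x')=-\Pi(x',x)$ on $\X$, and hence on its span. The left side of \eqref{e:gap} equals $\Pi(x',x')-\Pi(x,x')$, which proves \eqref{e:gap}.

By a theorem of \citet{tucker}, for every real skew-symmetric matrix $H$ there is a probability vector $\pi$ with $H\pi\le0$ and $\pi-H\pi>0$ in every coordinate. Apply this to $H=(\Pi(v,v'))$, indexed by the vertices of $\X$, and put $x^*=\sum_v\pi_vv$. Then $\Pi(x,x^*)\le0$ for all $x\in\X$. In \eqref{e:gap}, take $x'=x^*$ and let $x$ be $x^*$ with player $i$ switched to the pure action $\alpha$. The terms of the other players vanish, so $\gamma_{i\alpha}(x^*)\ge0$. Thus $x^*$ is an equilibrium, and its gaps vanish on its support.

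If $x^*_{i\alpha}=0$, choose a vertex $v$ at which $i$ plays $\alpha$ and everyone else plays in the support of $x^*$. Then $\pi_v=0$, so $\eta_i\gamma_{i\alpha}(x^*)=-\Pi(v,x^*)=-(H\pi)_v>0$. Hence $x^*$ is strictly complementary.

Now let $x^*$ be any strictly complementary equilibrium and $x'$ any equilibrium. By \eqref{e:gap}, both $\Pi(x',x^*)$ and $\Pi(x^*,x')$ are nonpositive, so both vanish. By \eqref{e:gap} again, $x'$ is supported in the support of $x^*$, and $\gamma(x')$ vanishes there. \qed

\subsubsection{Proof of Proposition~\ref{p:generic}}
Fix a game, with payoffs $u$ and form $\Pi$, and a vector of bonuses $b=(b_{i\alpha})$. For each $i$ choose a neighbor $j$, possibly $j=i$. Add $b_i\ones^\top$ to $A^{ij}$ and subtract $(\eta_i/\eta_j)\ones b_i^\top$ from $A^{ji}$. This preserves the rescaled zero-sum condition and the antisymmetry of self-loops. Up to terms that do not depend on $\alpha$, the new payoffs are $u_{i\alpha}(x)+b_{i\alpha}$.

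For a family $S=(S_i)$ of nonempty sets of actions, let $V_S$ be the space of vectors $v$ supported on $S$ such that, for each $i$, $\sum_\alpha v_{i\alpha}=0$ and $u_{i\alpha}(v)$ is constant over $\alpha\in S_i$. Whenever $V_S\ne0$, fix a nonzero $v^S\in V_S$. The number $\kappa_S=\Pi(x,v^S)$ is the same for all $x\in\X$ supported on $S$.

Suppose that the new game has two equilibria, and let $S$ be its essential actions. By Lemma~\ref{l:structure}, their difference lies in $V_S$, so $V_S\neq0$. At either equilibrium $x$, the payoff $u_{i\alpha}(x)+b_{i\alpha}$ is constant on each $S_i$. Therefore
\[
0=\sum_{i,\alpha}\eta_iv^S_{i\alpha}\big(u_{i\alpha}(x)+b_{i\alpha}\big)=-\kappa_S+\sum_{i,\alpha}\eta_iv^S_{i\alpha}b_{i\alpha}.
\]
So $b$ lies in one of finitely many hyperplanes. The set of games with several equilibria is semialgebraic, hence measurable, and Fubini's theorem shows that it is null.

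If $\dim\X$ is odd, then the skew form $\Pi$ on the tangent space of $\X$ has a nonzero kernel vector $v$. Then $u_{i\alpha}(v)$ does not depend on $\alpha$, so an interior equilibrium can be moved along $v$ and is never unique. \qed

\subsubsection{Proof of Lemma~\ref{l:conserve}}
Let $\mathbf e_\beta$ denote a unit vector. At $x=Q(z)$ we have $\partial x_i/\partial z_{i\beta}=x_{i\beta}(\mathbf e_\beta-x_i)$, and the other blocks of $x$ do not depend on $z_{i\beta}$. Hence
\[
\operatorname{div}BQ=\sum_{i,\beta}x_{i\beta}(\mathbf e_\beta-\mathbf e_1)^\top A^{ii}(\mathbf e_\beta-x_i)
=\sum_{i,\beta}x_{i\beta}(\mathbf e_\beta-x_i)^\top A^{ii}(\mathbf e_\beta-x_i)=0.
\]
The second equality uses $\sum_\beta x_{i\beta}(\mathbf e_\beta-x_i)=0$. The third holds because $\mathbf e_\beta-x_i$, placed in block $i$, is a difference of points of $\X$, and $\Pi$ is skew on such vectors. The same computation applies to the game restricted to $F$. The limiting system has the same divergence as the dynamics on $F^\circ$. By Liouville's theorem, all three flows preserve volume.

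Using \eqref{e:gap} twice,
\[
\dot\Phi=\sum_{i,\alpha}\eta_ix^*_{i\alpha}\gamma_{i\alpha}(x)=-\Pi(x^*,x)=\Pi(x,x^*)=-\sum_{i,\alpha}\eta_ix_{i\alpha}\gamma_{i\alpha}(x^*),
\]
which is \eqref{e:phi}. The function $\Phi$ is convex and each of its terms is nonnegative. So an upper bound on $\Phi$ bounds all essential probabilities from below, and therefore bounds $p$. Integrating \eqref{e:phi} bounds $\int_0^\infty\sum_\I x_{i\beta}\,dt$. Each $x_{i\beta}(t)$ with $(i,\beta)\in\I$ is integrable and Lipschitz, so it tends to zero, and $q_{i\beta}\to-\infty$. \qed

\subsubsection{Proof of Lemma~\ref{l:perturb}}
Let $x=Q(z)$. The profile $Q_F(p)$ is obtained from $x$ by deleting the inessential actions and renormalizing. Thus
\begin{equation}\label{e:renorm}
|Q(z)-Q_F(p)|\le2\sum_\I x_{i\beta}\le2|\I|e^{\max q}.
\end{equation}
Each derivative of $Q$ at $z$ is a fixed polynomial in $Q(z)$. The corresponding derivative of $z\mapsto Q_F(p)$ is the same polynomial evaluated at $Q_F(p)$. Hence the fields $BQ$ and $BQ_F$ and their first two derivatives are bounded, and the two fields differ by $O(e^{\max q})$ together with their first derivatives. In unit time, $q$ changes by $O(1)$. Gronwall's inequality, applied to the flows and their variational equations, gives the claims. \qed

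\subsubsection{Proof of Lemma~\ref{l:tube}}
If $x\in F$ and $B_px=0$, then all essential actions of player $i$ earn $u_i(x)$, and so $B_qx=-\gamma(x)|_\I$.

Let $v$ lie in the linear span of $F$, with $B_pv=0$. For small $\eps\neq0$, the vector $x^*+\eps v$ is a positive multiple of a point $x\in F$ close to $x^*$. This point has $B_px=0$ and positive gaps on $\I$, so it is an equilibrium. Since $r=1$, we get $B_qx\in\R\gamma^*$, and hence $B_qv\in\R\gamma^*$. Thus, on the span of $F$, the map $B_q$ modulo $\gamma^*$ factors through $B_p$. In other words, there are a matrix $L$ and a linear functional $\rho$ with
\[
B_qx=LB_px-\rho(x)\gamma^*\qquad(x\in F).
\]
This gives (b). Fix a complement of $\R\gamma^*$ in $\R^\I$, and define $w$ in this complement and $\tau\in\R$ by $q-Lp=w-\tau\gamma^*$. Then (a) follows.

Under replicator dynamics, (a) and \eqref{e:renorm} give $|\dot w|=O(\sum_\I x_{i\beta})$. By Lemma~\ref{l:conserve}, $w$ and $p$ are uniformly bounded while $q\to-\infty$. As $\gamma^*>0$, this forces $\tau\to+\infty$. \qed

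\subsection{Proofs of Asymptotic Recurrence from Section~\ref{s:main}}\label{a:main}

\subsubsection{Proof of Lemma~\ref{l:linear}}
Take the solutions $v^j$ from Theorem~\ref{t:met}, and let $(\tilde v_k^j)_j$ be the basis dual to $(v_k^j)_j$. The determinant of $(v^1_k,\dots,v^m_k)$ does not depend on $k$, and $\sum_j\lambda_j=0$. By Cramer's rule,
\[
|\tilde v^j_k|=O\Big(\prod_{i\ne j}|v^i_k|\Big)\le e^{-\lambda_jk+o(k)}.
\]

(a) It suffices to treat $n=\infty$, since a finite $\zeta$ can be extended by zeros. Choose $b'$ and $\sigma>0$ with $a+\sigma<b'<b-\sigma$, and set
\[
\xi_k=\sum_{j:\,\lambda_j<-b'}\ \sum_{l<k}\langle\tilde v^j_{l+1},\zeta_l\rangle v^j_k\;-\sum_{j:\,\lambda_j\ge-b'}\ \sum_{l\ge k}\langle\tilde v^j_{l+1},\zeta_l\rangle v^j_k .
\]
In every term, $\lambda_j(k-l)\le-b'(k-l)$. Up to a constant factor, the term is therefore at most
\[
e^{\lambda_j(k-l)+\sigma(k+l)-bl}\|\zeta\|_b\le e^{-(b'-\sigma)k}e^{-(b-b'-\sigma)l}\|\zeta\|_b .
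\]
So the series converge and $\|\xi\|_a=O(\|\zeta\|_b)$. The coefficient of $v^j$ increases by $\langle\tilde v^j_{k+1},\zeta_k\rangle$ from time $k$ to time $k+1$, so $\xi$ solves \eqref{e:lin}.

(b) Since $2a>c$, the sequence $\zeta_k=\xi_{k+1}-M_k\xi_k$ satisfies $|\zeta_k|\le e^{-ck+o(k)}$. Let $a<a'<c$. By (a), equation \eqref{e:lin} has a solution $\xi'_k=O(e^{-a'k})$. The difference $\xi-\xi'$ solves the homogeneous equation, so it is a fixed combination of the $v^j$. The coefficient of $v^j$ equals $\langle\tilde v^j_k,\xi_k-\xi'_k\rangle$ for every $k$, and this is at most $e^{-(\lambda_j+a)k+o(k)}$ in absolute value. It therefore vanishes if $\lambda_j>-a$. All other exponents are at most $-c$. Hence $\xi_k=O(e^{-a'k})$ for every $a'<c$. \qed

\subsubsection{Proof of Lemma~\ref{l:transport}}
Fix $n\geq1$. Implied constants depend only on $a,b,c,C,\Lambda,m$, and never on $n$. Give $\Y=(\R^m)^{n+1}$ the norm $\|\cdot\|_a$ and $\E=(\R^m)^n$ the norm $\|\cdot\|_b$. Adjoints refer to the corresponding inner products. Put $h_k=g_k-f_k$. For $y\in\Y$ and $s\in[0,1]$, define elements of $\E$ by
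\[
h(y)=\big(h_k(y_k)\big)_{k<n},\qquad G_s(y)=\big(y_{k+1}-f_k(y_k)-s\,h_k(y_k)\big)_{k<n}.
\]
The zeros of $G_0$ and $G_1$ are the orbit segments of $(f_k)$ and $(g_k)$. The derivative $\D=DG_s(y)$ is onto and has a kernel of dimension $m$, since its equations can be solved forward from any initial value. Let $R=\D^*(\D\D^*)^{-1}$ be its right inverse of least norm, and consider the $C^1$ vector field
\[
X_s(y)=R\,h(y).
\]
Along a solution of $dy/ds=X_s(y)$ we have $\frac d{ds}G_s(y)=-h+\D Rh=0$. So the map $\Psi$ from time $s=0$ to time $s=1$ satisfies $G_1\circ\Psi=G_0$. It is defined on an open subset of $\Y$, where it is $C^1$ and injective.

\paragraph{The deformation is small.}
Let $z\in K$ and $\mathbf z=(z_0,\dots,z_n)$. Put $\delta=\min\{1,1/(4C\Lambda)\}$, and assume $\eps\le1/(4C)$. On the ball $\|y-\mathbf z\|_a\le\delta$ we have $|y_k-z_k|\le\delta e^{-ak}$, so
\[
\|DG_s(y)-DG_0(\mathbf z)\|\le\sup_k e^{(b-a)k}\big(\Lambda\delta e^{-ak}+\eps e^{-ck}\big)\le\Lambda\delta+\eps\le\frac1{2C}.
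\]
By (1), $DG_0(\mathbf z)$ has a right inverse of norm at most $C$. A Neumann series gives a right inverse of $\D$ of norm at most $2C$, so $\|R\|\le2C$ on the ball. By (2) and $b<c$, we have $\|h(y)\|_b=O(\eps)$. Hence $\|X_s\|_a=O(\eps)$ on the ball. For $\eps_0$ small, the solution starting at $\mathbf z$ stays in the ball for $0\le s\le1$, and
\begin{equation}\label{e:close}
\|\Psi(\mathbf z)-\mathbf z\|_a=O(\eps).
\end{equation}

\paragraph{The divergence is small.}
We continue to work in this ball and write $X=X_s(y)$. Define a symmetric bilinear map $\Y\times\Y\to\E$ by
\[
H[v,\xi]=\big(D^2(f_k+sh_k)(y_k)[v_k,\xi_k]\big)_{k<n}.
\]
Since $f_k+sh_k$ is a convex combination of $f_k$ and $g_k$, and $b<2a$, we have $\|H[v,\xi]\|_b\le\Lambda\|v\|_a\|\xi\|_a$. The derivative of $\D$ in direction $v$ is $\D'=-H[v,\cdot]$. Differentiating the formula for $R$, and using $(\D\D^*)^{-1}=R^*R$, gives
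\[
R'=-R\D'R+(\mathrm{Id}-R\D)(\D')^*R^*R .
\]
Therefore
\[
DX\,v=R\big(Dh\,v+H[v,X]\big)-(\mathrm{Id}-R\D)\,H[v,\cdot]^*R^*X .
\]
We bound the trace of each term, as an operator acting on $v$, using $|\operatorname{tr}M|\le\operatorname{rank}(M)\,\|M\|$.

In the second term, $\mathrm{Id}-R\D$ is the orthogonal projection onto $\ker\D$. So this term has rank at most $m$ and norm at most $2C\Lambda\|X\|_a$. Its trace is $O(\eps)$.

The first term is $RJ$, where $(Jv)_k=J_kv_k$ and $\|J_k\|\le\eps e^{-ck}+\Lambda\|X\|_ae^{-ak}$. Write $J$ as the sum of its blocks. As an operator from $\Y$ to $\E$, the $k$th block has rank at most $m$ and norm $e^{(b-a)k}\|J_k\|$. Since $b-a<c$ and $b<2a$,
\[
|\operatorname{tr}RJ|\le2Cm\sum_{k\ge0}e^{(b-a)k}\big(\eps e^{-ck}+\Lambda\|X\|_ae^{-ak}\big)=O(\eps).
\]
Thus $\operatorname{div}X_s=O(\eps)$, and Liouville's formula yields $\det D\Psi(\mathbf z)\ge1-O(\eps)$.

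\paragraph{Returning to initial conditions.}
The map $\Gamma_s(y)=(y_0,G_s(y))$ is a diffeomorphism from $\Y$ onto $\R^m\times\E$. Its derivative is block triangular with identity blocks on the diagonal, so its Jacobian is one. Because $G_1\circ\Psi=G_0$, we can write
\[
\Gamma_1\circ\Psi\circ\Gamma_0^{-1}(z,\zeta)=(\psi(z,\zeta),\zeta).
\]
It follows that $\psi(\cdot,0)$ is $C^1$ and injective near $K$, and that its Jacobian at $z\in K$ is $\det D\Psi(\mathbf z)$. Hence $\vol\psi(K,0)\ge(1-C_1\eps)\vol K$ for a suitable $C_1$.

Let $K'_n$ be defined like $K'$, but with the inequality required only for $k\le n$. The sequence $\Psi(\mathbf z)$ is the $(g_k)$-orbit segment of $\psi(z,0)$. So, after enlarging $C_1$, \eqref{e:close} gives $\psi(K,0)\subseteq K'_n$. The sets $K'_n$ are compact and decreasing, and their intersection is $K'$ because $K$ is compact. Letting $n\to\infty$ proves the lemma. \qed

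\subsubsection{Proof of Lemma~\ref{l:density}}
For $p\in\Omega_+$, choose rational numbers $a,b,c'$ with
\[
c(p)/2<a<b<c'<c(p)
\]
such that no exponent of $(DT_0(T_0^k(p,q)))$ lies in $(-c(p),-a]$. This is possible because there are finitely many exponents. Note that $b<2a$. By Lemma~\ref{l:linear}(a) and \eqref{e:drift}, there is an integer $C$ such that this sequence is $(a,b,C)$-solvable and, for every $k$, each coordinate of $q$ increases by at most $C-c'k$ under $T_0^k$.

For each of the countably many choices of $(a,b,c',C)$, these conditions define a Borel set of $p$. Up to an arbitrarily small measure, $P$ is therefore covered by finitely many compact subsets on each of which one choice works. So we may assume that $P$ is such a compact set.

Apply Lemma~\ref{l:transport} with $f_k=T_0$, $g_k=T$, $K=P\times(\theta+W)$, and $c'$ in place of $c$. By Lemma~\ref{l:perturb}, hypothesis (2) holds with $\eps=O(e^{\max\theta})$. Let $y\in K'$, let $\hat z=(\hat p,\hat q)\in K$ be a point that it shadows, and put $\xi_k=T^ky-T_0^k\hat z=O(e^{-ak})$. By Taylor's formula, Lemma~\ref{l:perturb} and \eqref{e:drift},
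\[
|\xi_{k+1}-DT_0(T_0^k\hat z)\xi_k|\le O(|\xi_k|^2)+e^{-c(\hat p)k+o(k)}.
\]
Lemma~\ref{l:linear}(b) shows that $y\in\G$. Thus $K'\subseteq\G$.

Both $K$ and $K'$ lie in the closed $C_1\eps$-neighborhood $K^+$ of $K$. Hence
\[
\vol(K\setminus\G)\le\vol(K^+\setminus K')\le\vol K^+-(1-C_1\eps)\vol K .
\]
The right side tends to zero with $\eps$, because $K$ is a translate of the fixed compact set $P\times W$. \qed

\subsubsection{Proof of Lemma~\ref{l:flux}}
Suppose that the invariant set $\B=\R^m\setminus\G$ has positive measure. Regard $\Phi$ as a function of $z$. It is continuous and $\Phi\circ T<\Phi$, so there is a compact set $U\subseteq\B$ of positive measure with $\max_U\Phi\circ T<\min_U\Phi$. The sets $T^kU$, $k\ge0$, are then pairwise disjoint.

By Lemmas~\ref{l:conserve} and~\ref{l:tube}, along all forward orbits from $U$ the pair $(p,w)$ stays in a fixed compact set $P\times W$, and $\tau\to+\infty$. Choose $\kappa>0$ such that $T$ changes $\tau$ by at most $\kappa$. For $\ell>\max_U\tau$, put
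\[
\B_\ell=\big\{z\in\B:\ (p,w)\in P\times W,\ \ \ell-\kappa<\tau\le\ell,\ \ \tau(T^jz)>\ell\text{ for all }j\ge1\big\}.
\]
Each orbit from $U$ lies in $\B_\ell$ at the last time $k$ at which $\tau\le\ell$. Partition $U$ according to this $k$. The images of the pieces under the respective maps $T^k$ are disjoint, and $T$ preserves volume, so
\begin{equation}\label{e:flux}
\vol\B_\ell\ge\vol U>0 .
\end{equation}
We show that $\vol\B_\ell\to0$ as $\ell\to\infty$. With $\sigma=\ell-\tau$, regard $\B_\ell$ as a subset of the fixed bounded set $P\times W\times[0,\kappa)$, and split it into two parts.

\paragraph{The part with $p\in\Omega_+$.}
Here $q=-\ell\gamma^*+(Lp+w+\sigma\gamma^*)$, and the bracket ranges over a fixed bounded set. Since $\B_\ell$ is disjoint from $\G$, the volume of this part tends to zero by Lemma~\ref{l:density}.

\paragraph{The part with $p\notin\Omega_+$.}
Put
\[
s_j(p)=\int_0^j\rho\big(\phi^t(Q_F(p))\big)\,dt,\qquad Y_\sigma=\{p:\ s_j(p)\ge\sigma\text{ for all }j\ge1\}.
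\]
Fix $(p,w,\sigma)$ with $\sigma>0$, and let $z$ be the corresponding point at level $\ell$. As $\ell\to\infty$ we have $\max q\to-\infty$. Lemma~\ref{l:perturb} then gives $|T^jz-T_0^jz|\to0$ for each fixed $j$, and so $\tau(T^jz)-\tau(z)\to s_j(p)$ by Lemma~\ref{l:tube}(a). Consequently, if $(p,w,\sigma)\in\B_\ell$ for arbitrarily large $\ell$, then $p\in Y_\sigma$.

By Theorem~\ref{t:birkhoff}, almost every $p\in Y_\sigma\cap\Omega_0$ returns to $Y_\sigma$ with positive frequency under $T_F$. Between consecutive returns, $s_j(p)$ increases by at least $\sigma$. Hence $\rho(\bar x(p))=\lim_js_j(p)/j>0$, and $p\in\Omega_+$ by Lemma~\ref{l:tube}(b). So $\bigcup_{\sigma>0}Y_\sigma\setminus\Omega_+$ is null, as the union may be taken over rational $\sigma$. The indicator of this part of $\B_\ell$ therefore tends to zero almost everywhere, and its volume tends to zero by dominated convergence.

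This contradicts \eqref{e:flux}. \qed

\subsubsection{Proof of Theorem~\ref{t:all}}
The proof of Theorem~\ref{t:main} shows, for any gap rank, that every point of $Q(\G)$ has a recurrent phase in $\Omega$.

(i) The point $x^*$ is the unique minimizer of $\Phi$ on $F^\circ$. The average $\bar x(p)$ lies in every sublevel set containing $Q_F(p)$, since these sets are compact, convex and invariant. So $c(p)>0$ for all $p\in\Omega_0$ with $Q_F(p)$ close enough to $x^*$. Thus $\Omega_+$ has positive measure, and so does $\G$, by Lemma~\ref{l:density}.

(ii) Let $q_k(z)$ be the $q$-component of $T^kz$, and put $c_0(z)=-\limsup_k\frac1k\max q_k(z)$. Let $Z$ be the Borel set of $z$ whose trajectory is regular and has $c_0(z)>0$. Suppose that $Z\setminus\G$ has positive measure. As in the proof of Lemma~\ref{l:density}, there are a compact set $K\subseteq Z\setminus\G$ of positive measure and constants $a,b,c',C$ such that, for every $z\in K$:
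\begin{itemize}
\item $c_0(z)/2<a<b<c'<c_0(z)$, and $\max q_k(z)\le C-c'k$ for all $k$;
\item $(DT(T^kz))$ is $(a,b,C)$-solvable and has no exponent in $(-c_0(z),-a]$.
\end{itemize}
Fix $c''\in(b,c')$. Apply Lemma~\ref{l:transport} with $c''$ in place of $c$, with $f_k=T$ for all $k$, and with $g_k=T$ for $k<n$ and $g_k=T_0$ for $k\ge n$. Hypothesis (2) holds with $\eps=O(e^{-(c'-c'')n})$, so $K'$ has positive volume for large $n$.

Since $T$ preserves volume, some $y\in K'$ has $T^ny\in\Omega_0\times\R^\I$. Put $\hat z=(\hat p,\hat q)=T_0^{-n}T^ny$, so that $\hat p\in\Omega_0$. There is $z\in K$ with $\xi_k=T_0^k\hat z-T^kz=O(e^{-ak})$. By \eqref{e:drift}, $c(\hat p)=c_0(z)>0$, so $\hat p\in\Omega_+$. Taylor's formula and Lemma~\ref{l:perturb} give
\[
|\xi_{k+1}-DT(T^kz)\xi_k|\le O(|\xi_k|^2)+e^{-c_0(z)k+o(k)}.
\]
By Lemma~\ref{l:linear}(b), $z\in\G$, which contradicts the choice of $K$. \qed

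\end{document}
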